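\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\bibpunct{(}{)}{,}{a}{,}{,}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Trail Stability by Market Clearing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Fleiner, Jank\'o, Tamura, and Teytelboym proved that a trading
network has a \textit{trail-stable} outcome if choice functions satisfy full
substitutability and irrelevance of rejected contracts. We give a short proof
of their theorem that uses no operator, lattice, or fixed-point theorem. We
withhold each contract from at most one of its two parties, and favor sellers
as far as possible without creating excess supply. Two chains of three
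inclusions show that the market then clears. Irrelevance of rejected contracts
alone shows that the cleared outcome is trail-stable.
\end{abstract}

\section{Introduction}

A refinery sells fuel to a shipping line, and the shipping line sells freight
services to the refinery. Once trade can run in circles like this, firms cannot
be sorted into two sides of a market or into the tiers of a supply chain. It is
then far from clear that any system of contracts will withstand renegotiation.

\citet{Ostr} showed that supply chains have chain-stable outcomes when firms
treat contracts on the same side as substitutes and contracts on opposite sides
as complements. This assumption is now called \textit{full substitutability}.
In networks with cycles, it does not guarantee an outcome that is immune to all
group deviations \citep{HaKo}. \citet{FJTT}, henceforth FJTT, introduced
\textit{trail stability}, which excludes deviations that pass from firm to firm
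one contract at a time. Their main theorem says that trail-stable outcomes
exist in every network under full substitutability and irrelevance of rejected
contracts (IRC).

We know of two proofs, and both go through fixed points. FJTT build an isotone
operator from the firms' rejections and apply the theorem of \citet{Tars},
following \citet{Adac00}, \citet{Flei}, \citet{HaMi}, and \citet{HaKo}. They
also report a second proof, by \citet{Adac17}, based on the $T$-operator of
\citet{Ostr}.

Our proof compares supply with demand directly. We fix which contracts are open
to their buyers and which are open to their sellers, and we maintain a single
inequality: supply is contained in demand. If a contract is demanded but not
supplied, we open it to its seller or, if it is open to the seller already,
close it to its buyer. The inequality survives either move. This is the only
place where full substitutability is needed, and each of its four parts is used
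once. When no move is left, supply equals demand.

The closest antecedent is the work of \citet{DaKo} on two-sided markets. We take
our invariant, their \textit{semi-stable pair}, and the idea of choosing a
maximal such pair from them. Their improvement step rests on path independence,
which fails for an intermediary who wants an input only together with an
output. Our contribution is the one-contract step that replaces it. This step
accommodates complementarities and needs neither path independence nor IRC.
Extremal proofs in two-sided markets go back to \citet{Soto}; see \citet{Dani}
for a survey and \citet{DaSh} for a recent short proof by fixed points.

Section~\ref{sec:model} sets out the model. Section~\ref{sec:exist} states the
theorem and explains the argument, and Section~\ref{sec:concl} concludes.
Appendix~\ref{app:previous} compares the proof with earlier ones.
Appendix~\ref{app:proofs} contains the complete proof, which relies on no
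outside result. Appendix~\ref{app:infinite} treats infinite networks.

\section{Model}\label{sec:model}

\subsection{Ingredients}

The model is that of FJTT. Let $F$ be a finite set of firms and $X$ a finite
set of contracts. Each $x\in X$ has a seller $s(x)\in F$ and a different buyer
$b(x)\in F$. Cycles and parallel contracts are allowed. For $Y\subseteq X$, put
\[
Y^B_f=\{x\in Y: b(x)=f\},\qquad Y^S_f=\{x\in Y: s(x)=f\},\qquad
Y_f=Y^B_f\cup Y^S_f .
\]
We abbreviate $Y\cup\{x\}$ to $Y+x$ and $Y\setminus\{x\}$ to $Y-x$.

From any \textit{menu} $N\subseteq X_f$, firm $f$ chooses a subset
$C^f(N)\subseteq N$. Suppose that the contracts in $Y\subseteq X$ are open to
their buyers and those in $Z\subseteq X$ are open to their sellers. Then the
menu of $f$ is $Y^B_f\cup Z^S_f$, and its purchases and sales are
\[
C^f_B(Y|Z)=C^f(Y^B_f\cup Z^S_f)\cap X^B_f,\qquad
C^f_S(Z|Y)=C^f(Y^B_f\cup Z^S_f)\cap X^S_f .
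\]
Market \textit{demand} and market \textit{supply} are
\[
D(Y,Z)=\bigcup_{f\in F}C^f_B(Y|Z)\subseteq Y,\qquad
S(Y,Z)=\bigcup_{f\in F}C^f_S(Z|Y)\subseteq Z .
\]

\subsection{Assumptions on choice functions}

The function $C^f$ satisfies \textit{IRC} if $C^f(N)\subseteq N'\subseteq N$
implies $C^f(N')=C^f(N)$. For the second assumption, write
$R^f_B(Y|Z)=Y^B_f\setminus C^f_B(Y|Z)$ and
$R^f_S(Z|Y)=Z^S_f\setminus C^f_S(Z|Y)$ for the rejected
contracts.\footnote{FJTT subtract from $Y_f$ and $Z_f$ instead. The extra
contracts satisfy the inclusions in Definition~\ref{def:fs} automatically, so
the two versions are equivalent.}

\begin{definition}[\citealp{Ostr,HaKo}]\label{def:fs}
The function $C^f$ is \textit{fully substitutable} if the following hold
whenever $Y'\subseteq Y\subseteq X$ and $Z'\subseteq Z\subseteq X$.
\begin{enumerate}
\item Same-side substitutability:
$R^f_B(Y'|Z)\subseteq R^f_B(Y|Z)$ and $R^f_S(Z'|Y)\subseteq R^f_S(Z|Y)$.
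\item Cross-side complementarity:
$R^f_B(Y|Z)\subseteq R^f_B(Y|Z')$ and $R^f_S(Z|Y)\subseteq R^f_S(Z|Y')$.
\end{enumerate}
\end{definition}

Each contract has just one buyer and one seller. So if we take complements and
then unions over firms, the four inclusions read
\begin{align}
D(Y,Z)\cap Y'&\subseteq D(Y',Z), \label{ssd}\\
S(Y,Z)\cap Z'&\subseteq S(Y,Z'), \label{sss}\\
D(Y,Z')&\subseteq D(Y,Z), \label{csd}\\
S(Y',Z)&\subseteq S(Y,Z). \label{css}
\end{align}

\subsection{Solution concept}

An \textit{outcome} is a subset $A$ of $X$. It is \textit{acceptable} if
$C^f(A_f)=A_f$ for every $f$. A set $W\subseteq X_f$ is
\textit{$(A,f)$-acceptable} if $W\subseteq C^f(A_f\cup W)$. A \textit{trail} is
a sequence $x_1,\dots,x_M$ of $M\ge1$ distinct contracts with
$b(x_{m-1})=s(x_m)$ for $1<m\le M$. It may visit a firm repeatedly.

\begin{definition}[FJTT]\label{def:ts}
A trail $x_1,\dots,x_M$ in $X\setminus A$ \textit{locally blocks} $A$ if
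\begin{enumerate}
\item[(a)] $\{x_1\}$ is $(A,s(x_1))$-acceptable,
\item[(b)] $\{x_{m-1},x_m\}$ is $(A,s(x_m))$-acceptable for $1<m\le M$, and
\item[(c)] $\{x_M\}$ is $(A,b(x_M))$-acceptable.
\end{enumerate}
An acceptable outcome that no trail locally blocks is \textit{trail-stable}.
\end{definition}

\section{Existence of trail-stable outcomes}\label{sec:exist}

The result we prove is Theorem~1 of FJTT.

\begin{theorem}\label{main}
If every choice function is fully substitutable and satisfies IRC, then the
network has a trail-stable outcome.
\end{theorem}

We look for a way of rationing contracts under which buyers and sellers agree.

\begin{definition}
A pair $(Y,Z)$ with $Y\cup Z=X$ is \textit{semi-stable} if
$S(Y,Z)\subseteq D(Y,Z)$. It \textit{clears the market} if $S(Y,Z)=D(Y,Z)$.
\end{definition}

The condition $Y\cup Z=X$ says that no contract is closed to both of its
parties. Theorem~\ref{main} is the conjunction of the next two statements, each
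of which uses just one of the two assumptions.

\begin{proposition}\label{clear}
If every choice function is fully substitutable, then some pair clears the
market.
\end{proposition}

\begin{proposition}\label{stable}
If every choice function satisfies IRC and $(Y,Z)$ clears the market, then
$A=D(Y,Z)$ is trail-stable.
\end{proposition}

It helps to imagine that each contract has three possible prices. At the low
price it is open only to the buyer, at the middle price to both parties, and at
the high price only to the seller. Raising by one notch the price of a contract
in excess demand never creates excess supply, and prices cannot rise forever.
This is the reason for Proposition~\ref{clear}. For Proposition~\ref{stable}, a
blocking trail would have to start with a contract at the low price. That price
would propagate along the trail, and the last buyer would be asked to take a
contract that it has already turned down.

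Starting from $(X,\emptyset)$, these price rises clear the market in at most
$2|X|$ moves, in whatever order they are made.

\begin{example}[Clearing a network with no stable outcome]
Take Example~1 of FJTT. The contracts, written from seller to buyer, are
$w:m\to j$, $x:j\to i$, $y:k\to j$, and $z:j\to k$. Firms $m$ and $i$ always
want their single contract, and $k$ wants $y$ and $z$ together or not at all.
Firm $j$ chooses the best available set according to
\[
\{w,x,y\}\succ\{w,y,z\}\succ\{x,y\}\succ\{y,z\}\succ\{w\}\succ\emptyset .
\]
One sequence of moves is the following.
\begin{center}
\begin{tabular}{cccc|l}
$Y$ & $Z$ & Demand & Supply & Next move\\ \hline
$X$ & $\emptyset$ & $\{w,x\}$ & $\emptyset$ & open $x$ to its seller\\
$X$ & $\{x\}$ & $\{w,x,y\}$ & $\{x\}$ & open $w$ to its seller\\
$X$ & $\{w,x\}$ & $\{w,x,y\}$ & $\{w,x\}$ & open $y$ to its seller\\
$X$ & $\{w,x,y\}$ & $X$ & $\{w,x,y\}$ & open $z$ to its seller\\
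$X$ & $X$ & $X$ & $\{w,x,y\}$ & close $z$ to its buyer\\
$\{w,x,y\}$ & $X$ & $\{w,x,y\}$ & $\{w,x\}$ & close $y$ to its buyer\\
$\{w,x\}$ & $X$ & $\{w,x\}$ & $\{w\}$ & close $x$ to its buyer\\
$\{w\}$ & $X$ & $\{w\}$ & $\{w\}$ & none
\end{tabular}
\end{center}
The market clears at the trail-stable outcome $\{w\}$.
\end{example}

\section{Conclusion}\label{sec:concl}

The existence of trail-stable outcomes comes down to two facts. Under full
substitutability, excess demand can be removed one contract at a time without
creating excess supply. Under IRC, no trail locally blocks a cleared market. We
have addressed existence only. FJTT also describe the structure of the set of
trail-stable outcomes, and it would be interesting to know how much of that
theory can be shortened in the same way.

\appendix

\section{Relationship to previous work}\label{app:previous}

\begin{center}
\small
\begin{tabular}{l|lll}
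Paper & Market & Auxiliary map & Source of existence\\ \hline\hline
FJTT & any network & rejection operator & fixed point\\
\citet{Adac17} & any network & $T$-operator & fixed point\\
\citet{DaKo} & two-sided & offer-and-reject map & maximal pair\\
\citet{DaSh} & two-sided & desirability operators & fixed point\\
This paper & any network & none & maximal pair
\end{tabular}
\end{center}

The existence proof in FJTT has five parts. It orders pairs of contract sets as
a lattice, defines an operator and notes that it is isotone, applies Tarski's
theorem, recovers the firms' choices from the fixed-point equations, and
follows a blocking trail using substitutability and IRC at each firm. Here the
first four parts give way to one maximization and the two lines \eqref{open}
and \eqref{close}. There is nothing to recover afterwards, because the
maximization is stated in terms of the choices themselves. The last part needs
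only IRC. This comparison leaves out the converse that FJTT include in their
proof, from trail-stable outcomes to fixed points, since it is not part of
Theorem~\ref{main}. Our description of \citet{Adac17} follows FJTT.

Several ingredients are borrowed. In two-sided markets, market-clearing pairs
are the stable pairs of \citet{Flei}, and semi-stable pairs are due to
\citet{DaKo}. The induction along a trail comes from \citet{Ostr} and FJTT. The
sequence of moves is a form of deferred acceptance \citep{GaSh} and of the
ascending process of \citet{KeCr}. Rationing only one side of each market is
the idea of \citet{Drez}, which \citet{Heri} connects to stable matching.
Finally, Proposition~\ref{stable} parallels the result of \citet{FJJT} that
competitive equilibria are trail-stable.

\section{Proof of Theorem \ref{main}}\label{app:proofs}

\begin{proof}[Proof of Proposition \ref{clear}]
The pair $(X,\emptyset)$ is semi-stable, since its supply is empty. Choose a
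semi-stable pair $(Y,Z)$ that maximizes $|Z|-|Y|$, and write $D=D(Y,Z)$ and
$S=S(Y,Z)$. Then $S\subseteq D\subseteq Y$. Suppose that there is some
$x\in D\setminus S$.

If $x\notin Z$, then $(Y,Z+x)$ covers $X$ and
\begin{equation}\label{open}
S(Y,Z+x)\;\overset{\eqref{sss}}{\subseteq}\;S+x\;\subseteq\;D
\;\overset{\eqref{csd}}{\subseteq}\;D(Y,Z+x).
\end{equation}
If $x\in Z$, then $(Y-x,Z)$ covers $X$ and
\begin{equation}\label{close}
S(Y-x,Z)\;\overset{\eqref{css}}{\subseteq}\;S\;\subseteq\;D-x
\;\overset{\eqref{ssd}}{\subseteq}\;D(Y-x,Z).
\end{equation}
In either case we have a semi-stable pair with a larger value of $|Z|-|Y|$, a
contradiction. Hence $S=D$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stable}]
Since $A$ is both demand and supply, each firm $f$ chooses exactly $A_f$ from
its menu $N_f=Y^B_f\cup Z^S_f$. By IRC,
\[
C^f(A_f\cup W)=A_f\qquad\text{for every }W\subseteq N_f .
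\]
Taking $W=\emptyset$ shows that $A$ is acceptable. It also follows that a
non-empty $(A,f)$-acceptable set disjoint from $A$ cannot be contained in
$N_f$.

Suppose that $x_1,\dots,x_M$ locally blocks $A$. We apply the last observation
to conditions (a)--(c) of Definition~\ref{def:ts} in turn. By (a),
$x_1\notin Z$, so $x_1\in Y$. If $x_{m-1}\in Y$, then (b) forces $x_m\notin Z$,
so $x_m\in Y$. By induction $x_M\in Y$. Thus $x_M$ is on its buyer's menu,
which contradicts (c).
\end{proof}

The two propositions together prove Theorem~\ref{main}.

\section{Infinite networks}\label{app:infinite}

FJTT remark that their existence proof does not need $X$ to be finite. We used
finiteness only to maximize $|Z|-|Y|$, and that step can be replaced by the
following adaptation of a lemma of \citet{DaKo}.

\begin{proposition}\label{infinite}
Theorem~\ref{main} holds for arbitrary sets $F$ and $X$.
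\end{proposition}

\begin{proof}[Proof of Proposition \ref{infinite}]
Let $(Y_i,Z_i)_{i\in I}$ be the family of all semi-stable pairs, which contains
$(X,\emptyset)$. Put $Y=\bigcap_i Y_i$ and $Z=\bigcup_i Z_i$. A contract
outside $Z$ lies in every $Y_i$, so $Y\cup Z=X$.

Let $x\in S(Y,Z)$. If $x\notin Z_i$, then $x\in Y_i$. If $x\in Z_i$, then
\eqref{sss} and \eqref{css} give
\[
x\in S(Y,Z_i)\subseteq S(Y_i,Z_i)\subseteq D(Y_i,Z_i)\subseteq Y_i .
\]
Hence $x\in Y$. Since $x\in Z$, we can pick $i$ with $x\in Z_i$, and then
\eqref{ssd} and \eqref{csd} give
\[
x\in D(Y_i,Z_i)\cap Y\subseteq D(Y,Z_i)\subseteq D(Y,Z).
\]
So $(Y,Z)$ is semi-stable. If it did not clear the market, \eqref{open} or
\eqref{close} would produce a semi-stable pair with a strictly larger $Z$ or a
strictly smaller $Y$, contrary to the definition of $Y$ and $Z$. The proof of
Proposition~\ref{stable} applies unchanged.
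\end{proof}

\end{document}
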